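\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{assumptions}{Assumptions}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\lb}{\lambda}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Hh}{\mathfrak{H}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\qtx}[1]{\quad\text{#1}\quad}

\begin{document}

\title{An Elementary Proof of Ballistic Behavior for Random Schr\"odinger Operators on the Bethe Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klein and Sadel used supersymmetry to show that wave packets spread ballistically under the random Hamiltonians $H_\lb=\frac12\Delta\otimes1+1\otimes A+\lb\Vv$ on the Bethe strip when $\lb$ is small. We give a short, self-contained proof of their theorem, including its assertion of purely absolutely continuous spectrum. The nonlinear recursion for the matrix Green's function is dominated, in the order of positive matrices, by a linear recursion with a nearly unitary transfer matrix. One mean and one variance computation then bound the Green's function, and current conservation gives ballistic behavior. The proof needs only four moments of the potential and yields an explicit energy interval.
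\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2010).} Primary 82B44; Secondary 47B80, 60H25.

\medskip
\noindent\textbf{Keywords.} Anderson model, Bethe strip, ballistic behavior, absolutely continuous spectrum, transfer matrices.

\section{Introduction}

Let $\B$ be the Bethe lattice of connectivity $K$, that is, the infinite tree with all degrees equal to $K+1$. We write $d(x,y)$ for its graph distance, fix an origin $0$, and put $|x|=d(0,x)$. The Hilbert space of the Bethe strip $\B\times\{1,\ldots,m\}$ is $\ell^2(\B,\CC^m)$, with standard basis $|x,j\rangle$. On this space we study $H_\lb=\frac12\Delta\otimes1+1\otimes A+\lb\Vv$, given by
\begin{equation}
(H_\lb\psi)(x)=\tfrac12\sum_{y:\,d(x,y)=1}\psi(y)+\bigl(A+\lb V(x)\bigr)\psi(x).
\end{equation}
Here $\lb$ is real, $A$ is a real symmetric $m\times m$ matrix, and the $V(x)$ are independent, identically distributed real symmetric $m\times m$ matrices. The hopping term is bounded, so $H_\lb$ is self-adjoint on the domain of $\lb\Vv$. Examples are the Anderson model on the product of $\B$ with a finite graph and Wegner's orbital model on $\B$.

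For $m=1$ and small $\lb$, Klein proved absolutely continuous spectrum \cite{K1} and ballistic behavior \cite{K2} by supersymmetric methods. Klein and Sadel carried both results over to the strip \cite{KS1,KS2}. Their proof of ballistic behavior combines a fixed point theorem in Banach spaces of supersymmetric functions from \cite{KS1}, a further family of supersymmetric identities, and several lemmas of \cite{K2}. We know of no other proof for general $m$.

Other routes to absolutely continuous spectrum on trees go back to Aizenman, Sims and Warzel \cite{ASW} and to Froese, Hasler and Spitzer \cite{FHS}, who used moments of a hyperbolic distance. Froese, Halasan and Hasler \cite{FHH} treated the case $K=m=2$ by a long case analysis at the boundary of the Siegel half-space. For $m=1$, Drogin and Smart \cite{DS} found a variance estimate for the hyperbolic distance, and Jak\v si\'c and Last \cite{JL} gave a short version of their argument. On the dynamical side, Aizenman and Warzel \cite{AW1} proved that absolutely continuous spectrum implies ballistic transport when $m=1$ and the potential has a regular density.

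This paper reproves the theorems of \cite{KS2}, using none of the results just mentioned. Several ideas are borrowed, however. The weight $\rho$ of Section~\ref{sec-transfer}, its convexity, and the reduction of the free recursion to a rotation appear, in slightly different form, in \cite{FHS,FHH}. The variance computation \eqref{eq-var} is that of \cite{DS,JL}. The passage from a bound on spheres to ballistic behavior in Section~\ref{sec-proof} is that of \cite{AW1}. The monotonicity of the current is well known, see \cite{AW2,KS2}, and the $L^2$ criterion for absolute continuity is used as in \cite{K1}.

The simplification has two sources. First, we apply the variance computation to a whole positive matrix attached to the Green's function, and not to a scalar distance. This matrix obeys a \emph{linear} inequality (Lemma~\ref{lem-dom}), and the resulting estimate closes on itself (Proposition~\ref{prop-moment}). No strict convexity, compactness or nonlinear fixed point argument is required. Second, a Harnack inequality (Lemma~\ref{lem-harnack}) compares the Green's function directly with the current. It takes the place of the multiplicative bounds and tilted measures of \cite{AW1}, and needs no density.

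Our hypotheses are those of \cite{KS2}, except that moments of all orders are assumed there.

\begin{assumptions} $ $
\begin{enumerate}[\upshape (I)]
\item $K\ge2$.
\item $\E\|V(0)\|^4<\infty$.
\item The extreme eigenvalues $a_{\min}\le a_{\max}$ of $A$ satisfy $a_{\max}-a_{\min}<2\sqrt K$.
\end{enumerate}
\end{assumptions}

By (III) the interval $I_{A,K}=(-\sqrt K+a_{\max},\sqrt K+a_{\min})$ is nonempty. The distance from $E\in I_{A,K}$ to its endpoints is
\begin{equation}
\delta=\delta(E)=\sqrt K-\|E-A\|\in(0,\sqrt K].
\end{equation}
The letters $C,c,C_0$ denote positive constants that depend only on $K$, $m$, $A$ and $\E\|V(0)\|^4$. The values of $C$ and $c$ may change from line to line.

We measure spreading by the mean square displacement
\begin{equation}
r^2_{\lb,x,j}(t)=\sum_{y\in\B}\sum_{k=1}^m d(x,y)^2\,\bigl|\langle y,k|e^{-itH_\lb}|x,j\rangle\bigr|^2 .
\end{equation}
It never grows faster than ballistically. Indeed, let $f$ be multiplication by $\min\{d(x,\cdot),n\}$. Then $f|x,j\rangle=0$, $f$ commutes with the potential, and $\|[H_\lb,f]\|\le\frac12(K+1)$. Integrating the derivative of $e^{itH_\lb}fe^{-itH_\lb}|x,j\rangle$ and letting $n\to\infty$ gives
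\begin{equation}\label{eq-upper}
r^2_{\lb,x,j}(t)\le\tfrac14(K+1)^2t^2 .
\end{equation}

\begin{theorem}\label{thm-main}
If $|\lb|$ is small enough, then for every $j\in\{1,\ldots,m\}$
\begin{equation}\label{eq-main1}
\liminf_{t\to\infty}\frac1{t^3}\int_0^t\E\, r^2_{\lb,0,j}(s)\,ds>0 .
\end{equation}
Moreover,
\begin{equation}\label{eq-main2}
\limsup_{t\to\infty}\frac{\E\, r^2_{\lb,0,j}(t)}{t^2}>0,\qquad
\IP\Bigl(\limsup_{t\to\infty}\frac{r^2_{\lb,0,j}(t)}{t^2}>0\Bigr)>0,
\end{equation}
and
\begin{equation}\label{eq-main3}
\IP\Bigl(\limsup_{t\to\infty}\frac{r^2_{\lb,x,j}(t)}{t^2}>0\ \text{ for some }x\in\B\Bigr)=1 .
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{KS2}, where \eqref{eq-main1} and \eqref{eq-main2} are stated for the sum over $j$. Adding a vertical distance to $d(x,y)$ only increases the displacement, so the conclusions persist for such distances.

For $z=E+i\eta$ with $\eta>0$, let $G_\lb(x,y;z)$ be the $m\times m$ matrix with entries $\langle x,j|(H_\lb-z)^{-1}|y,k\rangle$. Theorem~\ref{thm-main} comes from the following energy-resolved statement.

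\begin{theorem}\label{thm-green}
There is a constant $C_0$ with the following property. Put
\begin{equation}
E_\lb^-=-\sqrt K+a_{\max}+C_0|\lb|,\qquad E_\lb^+=\sqrt K+a_{\min}-C_0|\lb|,
\end{equation}
and let $|\lb|$ be so small that $I_\lb=(E_\lb^-,E_\lb^+)$ is nonempty. Then:
\begin{enumerate}[\upshape (i)]
\item Almost surely $I_\lb\subset\sigma(H_\lb)$, and the spectrum of $H_\lb$ in $I_\lb$ is purely absolutely continuous.
\item For every $E\in I_\lb$ and every unit vector $v\in\CC^m$,
\begin{equation}\label{eq-eta3}
\liminf_{\eta\downarrow0}\ \eta^3\sum_{x\in\B}|x|^2\,\E\|G_\lb(x,0;E+i\eta)v\|^2\ge c\,\delta(E)^{7/2}>0 .
\end{equation}
Hence, by Fatou's lemma,
\begin{equation}\label{eq-eta3int}
\liminf_{\eta\downarrow0}\ \eta^3\int_{-\infty}^\infty\sum_{x\in\B}|x|^2\,\E\|G_\lb(x,0;E+i\eta)v\|^2\,dE>0 .
\end{equation}
\end{enumerate}
\end{theorem}

An automorphism of $\B$ exchanges $0$ and $x$, so $G_\lb(x,0;z)$ and $G_\lb(0,x;z)$ have the same law. Summing over a basis of vectors $v$ therefore recovers \cite[Theorem~1.2]{KS2}, now with explicit $E_\lb^\pm$.

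\begin{proof}[Theorem~\ref{thm-green} implies Theorem~\ref{thm-main}]
Let $v$ be the $j$-th basis vector of $\CC^m$. Plancherel's theorem and \eqref{eq-eta3int} give a number $c_\lb>0$ such that, for small $\eta$,
\[
\int_0^\infty e^{-2\eta s}\,\E\, r^2_{\lb,0,j}(s)\,ds
=\frac1{2\pi}\int_{-\infty}^\infty\sum_{x\in\B}|x|^2\,\E\|G_\lb(x,0;E+i\eta)v\|^2\,dE\ge\frac{c_\lb}{\eta^3}.
\]
Take $\eta=\ell/t$. By \eqref{eq-upper}, the range $s>t$ contributes at most $C\eta^{-3}\int_\ell^\infty s^2e^{-2s}ds$ to the left side. This is below $\frac12c_\lb\eta^{-3}$ for a large fixed $\ell$. Hence $\int_0^t\E\,r^2_{\lb,0,j}(s)\,ds\ge\frac12c_\lb(t/\ell)^3$ for large $t$, which is \eqref{eq-main1}.

The first claim in \eqref{eq-main2} follows at once. The second follows from the first by the reverse Fatou lemma, which applies by \eqref{eq-upper}. The event in \eqref{eq-main3} thus has positive probability, and it is invariant under the automorphisms of $\B$. These act ergodically on the potential, because they can move any finite set off itself. This proves \eqref{eq-main3}.
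\end{proof}

Section~\ref{sec-transfer} contains three lemmas of linear algebra. In Section~\ref{sec-green} we apply them to the Green's function; see Propositions~\ref{prop-moment} and~\ref{prop-current}. Section~\ref{sec-proof} completes the proof of Theorem~\ref{thm-green}.

\section{Transfer matrix methods}\label{sec-transfer}

\subsection{Basic definitions}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\im Z=(Z-Z^*)/2i$. Let $\Hh$ be the set of complex $m\times m$ matrices $Z$ with $\im Z>0$. We decompose them as $Z=X+iY$ with $X,Y$ Hermitian, and likewise for $Z'$, $Z_k$, and so on. Every $Z\in\Hh$ is invertible, and
\begin{equation}\label{eq-inv}
\im(-Z^{-1})=(Z^{-1})^*\,Y\,Z^{-1}>0 .
\end{equation}
To $Z\in\Hh$ we attach a $2m\times m$ matrix, a nonnegative $2m\times2m$ matrix, and a number:
\begin{equation}
F(Z)=\begin{pmatrix}Z\\1\end{pmatrix}Y^{-1/2},\qquad P(Z)=F(Z)F(Z)^*,\qquad\rho(Z)=\Tr P(Z).
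\end{equation}
Since $ZY^{-1}Z^*=Z^*Y^{-1}Z=XY^{-1}X+Y$, we have $\rho(Z)=\Tr(XY^{-1}X+Y+Y^{-1})$, and therefore
\begin{equation}\label{eq-rho}
\|Y^{1/2}\|,\ \ \|Y^{-1/2}\|,\ \ \|ZY^{-1/2}\|,\ \ \|Y^{-1/2}Z\|\ \le\ \rho(Z)^{1/2}.
\end{equation}
If $\im B\ge0$ and $\phi\in\CC^m$, then $\|Y^{1/2}\phi\|^2\le\im\langle\phi,(Z+B)\phi\rangle$. The Cauchy--Schwarz inequality turns this into
\begin{equation}\label{eq-diss}
\|Y^{1/2}\phi\|\le\|Y^{-1/2}(Z+B)\phi\| .
\end{equation}
From \eqref{eq-diss} with $B=0$, together with \eqref{eq-inv} and \eqref{eq-rho}, we get
\begin{equation}\label{eq-Gbounds}
\|Z^{-1}\|\le\rho(Z)\qtx{and}\im(-Z^{-1})\ge\rho(Z)^{-1}.
\end{equation}

\subsection{Two matrix inequalities}

For an integer $L\ge1$ and an $m\times m$ matrix $D$, define the transfer matrix
\begin{equation}
M_L(D)=\begin{pmatrix}\kappa_L^{-1}D&-\kappa_L\\ \kappa_L^{-1}&0\end{pmatrix},\qquad\kappa_L=\tfrac12\sqrt L .
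\end{equation}
The first lemma replaces the recursion for the Green's function by a linear inequality.

\begin{lemma}\label{lem-dom}
Let $Z_1,\ldots,Z_L\in\Hh$, $\im D\ge0$, and $Z=D-\frac14\sum_{k=1}^LZ_k^{-1}$. Then $Z\in\Hh$ and
\begin{equation}
P(Z)\le M_L(D)\Bigl(\frac1L\sum_{k=1}^LP(Z_k)\Bigr)M_L(D)^* .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-inv}, $Y=\im D+\frac14\sum_k(Z_k^{-1})^*Y_kZ_k^{-1}>0$. So the matrices $O_k=\frac12Y_k^{1/2}Z_k^{-1}Y^{-1/2}$ satisfy $\sum_kO_k^*O_k\le1$. In other words, the $Lm\times m$ block column $O$ with entries $O_k$ is a contraction, and hence $OO^*\le1$.

Let $\mathbf F$ be the block row $(F(Z_1),\ldots,F(Z_L))$. Then
\[
\mathbf FO=\frac12\sum_{k=1}^L\begin{pmatrix}1\\ Z_k^{-1}\end{pmatrix}Y^{-1/2}
=2\begin{pmatrix}\kappa_L^2\\ D-Z\end{pmatrix}Y^{-1/2},
\]
so $M_L(D)\mathbf FO=\sqrt L\,F(Z)$. It follows that $L\,P(Z)\le M_L(D)\mathbf F\mathbf F^*M_L(D)^*$, and $\mathbf F\mathbf F^*=\sum_kP(Z_k)$.
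\end{proof}

The second lemma is a Harnack inequality. Its constant does not depend on $B$, which will represent all of the tree outside one branch.

\begin{lemma}\label{lem-harnack}
Let $Z,Z'\in\Hh$ and $\im B\ge0$. If $(Z+B)\phi=(Z'+B)\phi'$, then
\begin{equation}
\|\phi\|^2\le9\,\rho(Z)^2\rho(Z')\,\langle\phi',Y'\phi'\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We have $(Z+B)(\phi-\phi')=(Z'-Z)\phi'$. Applying \eqref{eq-diss} to $\phi-\phi'$ gives
\[
\|Y^{1/2}\phi\|\le\|Y^{1/2}\phi'\|+\|Y^{-1/2}Z'\phi'\|+\|Y^{-1/2}Z\phi'\| .
\]
Write $\phi'=(Y')^{-1/2}(Y')^{1/2}\phi'$. By \eqref{eq-rho}, each of the three terms is at most $\sqrt{\rho(Z)\rho(Z')}\,\|(Y')^{1/2}\phi'\|$. Finally, $\|\phi\|^2\le\rho(Z)\|Y^{1/2}\phi\|^2$.
\end{proof}

\subsection{The free transfer matrix}

Fix $E\in I_{A,K}$, write $\kappa=\kappa_K$, and define the following functions of $A$:
\begin{equation}
\omega=\tfrac12\sqrt{K-(E-A)^2},\qquad W=\tfrac12(E-A)+i\omega,\qquad u=W/\kappa .
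\end{equation}
Then $\omega\ge\frac12\sqrt\delta$, $W+W^*=E-A$ and $WW^*=\kappa^2$. In particular, $u$ is unitary. Set
\[
S=\frac{\omega^{-1/2}}2\begin{pmatrix}1&-W^*\\1&-W\end{pmatrix},\qtx{so that}
S^{-1}=-i\omega^{-1/2}\begin{pmatrix}W&-W^*\\1&-1\end{pmatrix},
\]
where the prefactors multiply each block. Multiplying out shows that $S$ makes the free transfer matrix unitary:
\begin{equation}\label{eq-S}
S\,M_K(E-A)\,S^{-1}=U:=\begin{pmatrix}u&0\\0&u^*\end{pmatrix},\qquad\|S\|,\ \|S^{-1}\|\le C\delta^{-1/4}.
\end{equation}
Put $Q(Z)=SP(Z)S^*$, and let $b(T)$ denote the upper right $m\times m$ block of a $2m\times2m$ matrix $T$. The next lemma says that this block determines the size of $Q(Z)$, and that it is small for matrices nearly invariant under $U$.

\begin{lemma}\label{lem-block}
For all $Z\in\Hh$ and all $2m\times2m$ matrices $T$,
\begin{align}
\|Q(Z)\|_2^2&=m+4\,\|b(Q(Z))\|_2^2,\label{eq-quadric}\\
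\|b(T)\|_2&\le\kappa\,\delta^{-1/2}\,\|UTU^*-T\|_2 .\label{eq-gap}
\end{align}
\end{lemma}

\begin{proof}
The upper and lower blocks of $SF(Z)$ are
\[
F_+=\tfrac12\omega^{-1/2}(Z-W^*)Y^{-1/2}\qtx{and}F_-=\tfrac12\omega^{-1/2}(Z-W)Y^{-1/2},
\]
so $b(Q(Z))=F_+F_-^*$. Let $T_\pm=F_\pm^*F_\pm$. Since $W-W^*=2i\omega$,
\[
(Z^*-W)\omega^{-1}(Z-W^*)-(Z^*-W^*)\omega^{-1}(Z-W)=2i(Z^*-Z)=4Y,
\]
that is, $T_+-T_-=1$. Consequently
\[
\|Q(Z)\|_2^2=\Tr(T_++T_-)^2=\Tr(T_+-T_-)^2+4\Tr(T_+T_-)=m+4\|F_+F_-^*\|_2^2 .
\]

For \eqref{eq-gap}, note that $b(UTU^*-T)=u\,b(T)\,u-b(T)$. In an orthonormal eigenbasis of $A$ we have $u=\operatorname{diag}(u_1,\ldots,u_m)$, and the $(j,k)$ entry of $b(T)$ gets multiplied by $u_ju_k-1$. It remains to observe that
\[
|u_ju_k-1|=|u_j-\bar u_k|\ge\im u_j+\im u_k\ge\sqrt\delta/\kappa .\qedhere
\]
\end{proof}

\section{Moments of the matrix Green's function}\label{sec-green}

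Fix $\lb$ and $z=E+i\eta$ with $\eta>0$. For $\Lambda\subset\B$, let $H_\Lambda$ be the restriction of $H_\lb$ to $\ell^2(\Lambda,\CC^m)$, and let $G_\Lambda(x,y)$ be its matrix Green's function at $z$. We have $\|G_\Lambda(x,x)\|\le1/\eta$, and the resolvent identity gives
\begin{equation}\label{eq-ward}
\langle v,\im G_\Lambda(x,x)v\rangle=\eta\sum_{y\in\Lambda}\|G_\Lambda(y,x)v\|^2 .
\end{equation}
The right side is positive for $v\ne0$, so $G_\Lambda(x,x)\in\Hh$.

We write $y\succ x$ if $y$ is a child of $x$, meaning a neighbor with $|y|=|x|+1$. The origin has $K+1$ children and every other site has $K$. Let $\B_x$ consist of $x$ and all its descendants, so that $\B_0=\B$, and define
\begin{equation}
Z_x=-G_{\B_x}(x,x)^{-1}\in\Hh .
\end{equation}
The matrix $Z_x$ depends only on the potential in $\B_x$, and its law is the same for all $x\ne0$.

Let $y\succ x$, and let $\psi$ be a square summable solution of $(H_\lb-z)\psi=0$ on $\B_y$. The only edge leaving $\B_y$ joins $y$ to $x$, so
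\begin{equation}\label{eq-step}
\psi(y)=-\tfrac12G_{\B_y}(y,y)\psi(x)=\tfrac12Z_y^{-1}\psi(x).
\end{equation}
Apply this to $\psi=G_{\B_x}(\cdot,x)v$ and insert the result into the equation for $\psi$ at $x$. This yields the familiar recursion
\begin{equation}\label{eq-rec}
Z_x=z-A-\lb V(x)-\tfrac14\sum_{y\succ x}Z_y^{-1},
\end{equation}
in which $V(x)$ and the $Z_y$ are independent.

\begin{prop}\label{prop-moment}
There is a constant $C_0\ge1$ such that, if $E\in I_{A,K}$ and
\begin{equation}\label{eq-small}
C_0(|\lb|+\eta)\le\delta(E),
\end{equation}
then $\E\,\rho(Z_x)^2\le C/\delta(E)$ for all $x\in\B$.
\end{prop}

\begin{proof}
Let $\tau=(|\lb|+\eta)/\delta\le1$, and first take $x\ne0$. Put
\[
Q=Q(Z_x),\qquad\overline Q=\frac1K\sum_{y\succ x}Q(Z_y),\qquad M=S\,M_K\bigl(z-A-\lb V(x)\bigr)S^{-1}.
\]
Thus $\overline Q$ is an average of $K$ independent copies of $Q$, and it is independent of $M$. By Lemma~\ref{lem-dom}, \eqref{eq-rec} and \eqref{eq-S},
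\begin{equation}\label{eq-lin}
0\le Q\le M\overline QM^*,\qquad\|M-U\|\le C\tau\sqrt\delta\,\bigl(1+\|V(x)\|\bigr).
\end{equation}
Define
\[
N=\E\|Q\|_2^2,\qquad\Pi=\E Q,\qquad\sigma^2=\E\|Q-\Pi\|_2^2=N-\|\Pi\|_2^2 .
\]
These are finite by Assumption (II). Indeed, \eqref{eq-rec} gives $Y_x\ge\eta$ and $\|Z_x\|\le\|z-A-\lb V(x)\|+K/(4\eta)$, while $\rho(Z_x)\le m(1+\|Z_x\|^2)/\eta$.

\emph{The variance.} The Hilbert--Schmidt norm is monotone on nonnegative matrices. Also $\E\|M\|^4\le1+C\tau$, because $U$ is unitary and $\delta\le\sqrt K$. Hence \eqref{eq-lin} and $K\ge2$ give
\begin{equation}\label{eq-var}
N\le\E\|M\|^4\;\E\|\overline Q\|_2^2\le(1+C\tau)\Bigl(\|\Pi\|_2^2+\frac{\sigma^2}K\Bigr)\le(1+C\tau)\Bigl(N-\frac{\sigma^2}2\Bigr).
\end{equation}
Therefore $\sigma^2\le C\tau N$.

\emph{The mean.} Taking expectations in \eqref{eq-lin}, we find
\[
\Pi\le\E(M\Pi M^*)=U\Pi U^*+R,\qtx{where}\|R\|_2\le C\tau\sqrt\delta\,\|\Pi\|_2\le C\tau\sqrt{\delta N}.
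\]
The matrix $U\Pi U^*-\Pi+R$ is nonnegative, so its Hilbert--Schmidt norm is at most its trace, which equals $\Tr R\le\sqrt{2m}\,\|R\|_2$. Thus $\|U\Pi U^*-\Pi\|_2\le C\tau\sqrt{\delta N}$, and \eqref{eq-gap} gives $\|b(\Pi)\|_2\le C\tau\sqrt N$.

\emph{Closing the estimate.} By \eqref{eq-quadric} and the last two steps,
\begin{equation}
N=m+4\,\E\|b(Q)\|_2^2\le m+4\|b(\Pi)\|_2^2+4\sigma^2\le m+C\tau N .
\end{equation}
Choose $C_0\ge1$ to be at least twice this last constant $C$. Then \eqref{eq-small} implies $N\le2m$. Since $\rho(Z_x)\le\|S^{-1}\|^2\Tr Q\le C\delta^{-1/2}\|Q\|_2$, the claim holds for $x\ne0$.

At the origin, Lemma~\ref{lem-dom} with $L=K+1$ gives
\[
\rho(Z_0)\le C\bigl(1+\|V(0)\|\bigr)^2\sum_{y\succ0}\rho(Z_y).
\]
The claim for $x=0$ follows by independence and Assumption (II).
\end{proof}

Now fix a unit vector $v\in\CC^m$. Define the wave emitted from the origin, and its current into the branch $\B_x$, by
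\begin{equation}
\psi(x)=G_\lb(x,0;z)v\qtx{and}J_x=\langle\psi(x),Y_x\psi(x)\rangle .
\end{equation}
The imaginary part of \eqref{eq-rec}, combined with \eqref{eq-inv} and \eqref{eq-step}, is the conservation law
\begin{equation}\label{eq-cons}
J_x=\eta\|\psi(x)\|^2+\sum_{y\succ x}J_y .
\end{equation}
On average, the current controls the intensity of the wave.

\begin{prop}\label{prop-current}
If $E\in I_{A,K}$ and \eqref{eq-small} holds, then
\begin{equation}
\E\|\psi(x)\|^2\le\gamma\;\E J_x\qtx{for all}x\in\B,\qtx{with}\gamma=C\delta(E)^{-3/2}.
\end{equation}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq-outside}
(Z_x+B)\psi(x)=w,
\end{equation}
where $\im B\ge0$, and $B$ and $w$ depend only on the potential outside $\B_x$. For $x=0$ take $B=0$ and $w=-v$. Otherwise let $x_-$ be the parent of $x$, and let $\Lambda=\B\setminus\B_x$. Using \eqref{eq-step} and then the equation for $\psi$ on $\Lambda$, we get
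\[
2Z_x\psi(x)=\psi(x_-)=G_\Lambda(x_-,0)v-\tfrac12G_\Lambda(x_-,x_-)\psi(x).
\]
This is \eqref{eq-outside} with $B=\frac14G_\Lambda(x_-,x_-)$ and $w=\frac12G_\Lambda(x_-,0)v$.

Replace the potential in $\B_x$ by an independent copy, and denote the new quantities by $Z_x'$ and $J_x'$. Since $B$ and $w$ are unchanged, Lemma~\ref{lem-harnack} gives
\[
\rho(Z_x')^{-1}\,\|\psi(x)\|^2\le9\,\rho(Z_x)^2\,J_x' .
\]
On each side the two random factors are independent. Taking expectations and using $\E\rho(Z_x')^{-1}\ge(\E\rho(Z_x))^{-1}$, we obtain
\[
\E\|\psi(x)\|^2\le9\;\E\rho(Z_x)\;\E\rho(Z_x)^2\;\E J_x .
\]
Proposition~\ref{prop-moment} finishes the proof.
\end{proof}

\section{The proof of Theorem~\ref{thm-green}}\label{sec-proof}

Take $C_0$ from Proposition~\ref{prop-moment}. We have $\delta(E)>C_0|\lb|$ on $I_\lb$. So \eqref{eq-small} holds for all small $\eta$, uniformly for $E$ in a compact subset of $I_\lb$. Since $G_\lb(0,0;z)=-Z_0^{-1}$, \eqref{eq-Gbounds} reads
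\begin{equation}\label{eq-G00}
\|G_\lb(0,0;z)\|\le\rho(Z_0)\qtx{and}\im G_\lb(0,0;z)\ge\rho(Z_0)^{-1}.
\end{equation}

\begin{proof}[Proof of (i)]
Let $I\subset I_\lb$ be a compact interval. By \eqref{eq-G00}, Proposition~\ref{prop-moment} and Fatou's lemma, almost surely
\[
\liminf_{n\to\infty}\int_I\|G_\lb(0,0;E+i/n)\|^2\,dE<\infty .
\]
The spectral measure $\nu$ of $|0,j\rangle$ is the weak limit of $\pi^{-1}\im[G_\lb(0,0;E+i/n)]_{jj}\,dE$. By the Cauchy--Schwarz inequality, the functional $f\mapsto\int f\,d\nu$ on continuous functions supported in $I$ is bounded in the $L^2$ norm. Hence $\nu$ is absolutely continuous in the interior of $I$. By homogeneity the same holds almost surely for all $|x,j\rangle$. Exhausting $I_\lb$ by countably many intervals $I$ excludes singular spectrum in $I_\lb$.

Next fix $E\in I_\lb$. By Proposition~\ref{prop-moment} and Fatou's lemma, $\rho(Z_0)$ almost surely stays bounded along a subsequence of $z=E+i/n$. By \eqref{eq-G00}, $\im G_\lb(0,0;E+i/n)$ does not tend to zero, so $E\in\sigma(H_\lb)$. Applying this to all rational $E\in I_\lb$ shows that $I_\lb\subset\sigma(H_\lb)$ almost surely.
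\end{proof}

\begin{proof}[Proof of (ii)]
Let $E\in I_\lb$, let $\eta$ satisfy \eqref{eq-small}, and put
\[
p_n=\sum_{|x|=n}\E\|\psi(x)\|^2,\qquad\Phi_n=\sum_{|x|=n}\E J_x .
\]
By \eqref{eq-cons} the sequence $\Phi_n$ is decreasing. Proposition~\ref{prop-current} therefore bounds the intensity on every sphere:
\begin{equation}\label{eq-sphere}
p_n\le\gamma\,\Phi_n\le\gamma\,\Phi_0 .
\end{equation}
On the other hand, $J_0=\langle v,\im G_\lb(0,0;z)v\rangle$ by \eqref{eq-inv}. Thus \eqref{eq-ward}, \eqref{eq-G00} and Proposition~\ref{prop-moment} give
\begin{equation}\label{eq-total}
\eta\sum_{n\ge0}p_n=\Phi_0\ge\frac1{\E\rho(Z_0)}\ge c\,\delta^{1/2}.
\end{equation}
Let $\ell=\lfloor1/(2\gamma\eta)\rfloor$. By \eqref{eq-sphere}, the terms with $n<\ell$ make up at most half of the sum in \eqref{eq-total}. Hence
\[
\eta^3\sum_{n\ge0}n^2p_n\ge(\eta\ell)^2\,\eta\sum_{n\ge\ell}p_n\ge\tfrac12(\eta\ell)^2\,\Phi_0\ge c\,(\eta\ell)^2\,\delta^{1/2}.
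\]
As $\eta\downarrow0$ we have $\eta\ell\to1/(2\gamma)=c\,\delta^{3/2}$. This proves \eqref{eq-eta3}.
\end{proof}

\end{document}
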